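# Lyapunov versus Poincaré for kinetic Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakry, Cattiaux and Guillin proved that a Lyapunov function and a local Poincaré inequality give exponential decay in a weighted $L^2$ space. They removed the weight for reversible processes, and their theorem excludes kinetic equations. We prove an unweighted theorem, with explicit constants, for a class containing all reversible processes and kinetic Langevin dynamics. In this class, rates in total variation transfer to $L^2$ with a sharp universal prefactor. For Langevin dynamics, with no bound on any derivative of the potential, a Lyapunov function exists if and only if the semigroup is $L^2$-hypocoercive. A Poincaré inequality for the position marginal does not suffice.

## 1. Previous results

Let $P_t$ be a Markov semigroup with invariant probability $\mu$ and generator $L$ on $L^2(\mu)$. Put $\mathcal E(f)=-\langle f,Lf\rangle$, and write $\|P_t-\mu\|$ for the norm of $f\mapsto P_tf-\int f\,d\mu$ on $L^2(\mu)$.

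The main theorem of Bakry, Cattiaux and Guillin [BCG, Theorem 3.6] concerns diffusions. It assumes a function $V\ge1$ with $LV\le-\alpha V+b\mathbf 1_C$, and a local Poincaré inequality on a sufficiently large set. It gives exponential decay of $P_t^*$ in $L^2((V+c)\mu)$. As the authors note, it does not apply to the kinetic Fokker–Planck equation, where the local inequality is false. There they obtain decay from $L^q$ to $L^2$ for $q>2$, at a rate that vanishes as $q\downarrow2$ [BCG, Theorems 2.1 and 6.5].

The best related results that I know are the following.

**Reversible processes.** The Poincaré constant is at most $(1+b\kappa)/\alpha$, where $\kappa$ is the local constant [BBCG]. A converse is proved in [CGZ]. Exponential convergence in weaker senses improves automatically to an $L^2$ gap [RT, RW].

**General chains.** An $L^2$ gap yields a Lyapunov function, but the converse is false [KM].

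**Langevin dynamics with potential $U$.** Lyapunov functions give convergence in total variation [Wu, MSH, HM, LM]. Decay in $L^2(\mu)$ has been proved separately, from a Poincaré inequality for $e^{-U}dx$ and a second-order condition such as

- $|\nabla^2U|\le C(1+|\nabla U|)$ [V, DMS];
- $|\nabla^2U|\le\varepsilon|\nabla U|^2+C_\varepsilon$ for all $\varepsilon>0$ [CHSG];
- $\nabla^2U\ge-kI$ [FLL].

See [CGP] for further singular drifts, and [CLW] for the optimal order of the rate when $U$ is convex. Lyapunov functions are used in [BGH, CHSG] to obtain weighted estimates, still under Hessian conditions.

**Recent work.** Eberle and Lörler [EL] characterize $L^2$ relaxation by the singular value gap of the two-point motion. Sun [S] uses velocity reversal to prove a resolvent estimate for every smooth potential, and applies it to derivatives of the semigroup.

To my knowledge, it was not known whether a Lyapunov function alone implies $L^2$ decay for Langevin dynamics.

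## 2. New results

### 2.1 The general theorems

Let $Z_t$ be a conservative Markov process with right-continuous paths on a Polish space, with invariant probability $\mu$. Let $\theta$ be a measurable involution preserving $\mu$. Put $Rf=f\circ\theta$ and $f_\pm=(f\pm Rf)/2$. Call $f$ *even* if $f_-=0$. We assume, for some $\gamma>0$,

$$P_t^*=RP_tR,\tag{S}$$

$$\mathcal E(f)\ge\gamma\|f_-\|^2\qquad(f\in D(L)).\tag{D}$$

Every reversible process satisfies these with $\theta=\mathrm{id}$ and any $\gamma$. Langevin dynamics with friction $\gamma$ satisfies them with $\theta(x,v)=(x,-v)$.

The key step is to require Poincaré inequalities only on the subspace

$$\mathcal D=\{f\in D(L):Lf\text{ is even}\}.$$

Let $\tau\in[0,\infty]$ be the best constant in

$$\operatorname{Var}_\mu(f_+)\le\tau\,\mathcal E(f)\qquad(f\in\mathcal D).\tag{1}$$

For reversible processes this is the usual Poincaré inequality.

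Lyapunov functions belong to the extended domain: $V(Z_t)-\int_0^tLV(Z_s)\,ds$ is a right-continuous local martingale for every starting point.

**Theorem 1.** Assume (S) and (D). Let $C=\theta C$ be measurable, $0<\alpha\le\gamma/2$, and $b,\kappa\ge0$. Suppose that some $V>0$ satisfies

$$LV\le(-\alpha+b\mathbf 1_C)V,\tag{2}$$

and that

$$\inf_{c\in\mathbb R}\int_C(f_+-c)^2d\mu\le\kappa\,\mathcal E(f)\qquad(f\in\mathcal D).\tag{3}$$

Put $\lambda=\dfrac{\alpha(1-\alpha/\gamma)}{1+b\kappa}$. Then $\tau\le1/\lambda$ and

$$\|P_t-\mu\|\le\frac{\gamma}{\gamma-2\lambda}e^{-\lambda t}\le2e^{-\lambda t}.$$

The drift condition of [BCG] implies (2), and $\alpha$ can always be decreased. Their local Poincaré inequality on any set containing $C$ implies (3). Theorem 1 has no weight, no condition on the size of $C$, and no diffusion assumption. For reversible processes, letting $\gamma\to\infty$ recovers the constant of [BBCG]. Section 6 shows that neither (S) nor (D) can be dropped.

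Define

$$\lambda_*=\min\Big\{\frac\gamma2,\ -\lim_{t\to\infty}\frac1t\log\|P_t-\mu\|\Big\}.$$

**Theorem 2.** Assume (S) and (D).

(a) Let $0<\lambda\le\gamma/2$. Suppose that $\|P_t(z,\cdot)-\mu\|_{TV}\le M(z)e^{-\lambda t}$ for all $t$ and $\mu$-almost every $z$, with $M$ finite and measurable. Then

$$\|P_t-\mu\|\le\min\Big\{\frac{\gamma}{\gamma-2\lambda},\,1+\gamma t\Big\}e^{-\lambda t}.\tag{4}$$

The bound (4) also holds for every $\lambda\in(0,\lambda_*]$.

(b) We have $\lambda_*\ge\min\{1/\tau,\gamma/2\}$ and $1/\tau\ge\lambda_*(1-\lambda_*/\gamma)$. Thus exponential decay in $L^2(\mu)$ is equivalent to $\tau<\infty$.

The prefactor $\gamma/(\gamma-2\lambda)$ and the second inequality in (b) are sharp (Section 6).

### 2.2 Langevin dynamics

Let $\Omega\subset\mathbb R^d$ be open and connected. Let $U\in C^\infty(\Omega)$ be bounded below and tend to $+\infty$ at each point of $\partial\Omega$, if there are any. Assume that $\nu=e^{-U}dx$ is a probability measure. Consider

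$$dx_t=v_t\,dt,\qquad dv_t=-\nabla U(x_t)\,dt-\gamma v_t\,dt+\sqrt{2\gamma}\,dB_t,$$

with invariant measure $\mu=\nu\otimes\mathcal N(0,I)$.

**Theorem 3.** With no further assumption on $U$, the following are equivalent.

(a) Some positive $V\in C^2$ satisfies (2) with $\alpha>0$ and $C=K\times\mathbb R^d$, where $K\subset\Omega$ is compact.

(b) Some smooth $V\ge1$ satisfies $LV\le-\alpha V+b\mathbf 1_C$ with $\alpha>0$ and $C$ compact.

(c) There are $\lambda>0$ and a finite measurable $M$ with $\|P_t(z,\cdot)-\mu\|_{TV}\le M(z)e^{-\lambda t}$ for all $z,t$.

(d) $\|P_t-\mu\|$ decays exponentially.

(e) The Poincaré inequality (1) holds with $\tau<\infty$.

The main new content is that each of (a), (b), (c) implies (d). In particular, the decay in [BCG, Theorem 6.5] holds with $q=2$, at a positive rate, and without its integrability hypothesis. The geometric ergodicity of planar Coulomb systems [LM] also becomes $L^2$ decay. The Hessian condition of [CHSG] fails for those systems.

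**Corollary 4.** Suppose that $\Omega=\mathbb R^d$ and $\liminf_{|x|\to\infty}x\cdot\nabla U(x)/|x|>0$. Then there is $c=c(U)>0$ such that, for all $\gamma>0$ and $t\ge0$,

$$\|P_t-\mu\|\le2\exp\big(-c\min\{\gamma,\gamma^{-1}\}\,t\big).$$

This covers $U'(x)=x(2+\sin(x^4))$, which violates all three Hessian conditions of Section 1.

The method also gives better constants when a Hessian bound is available.

**Theorem 5.** Suppose that $\Omega=\mathbb R^d$, that $\nabla^2U\ge-kI$ with $k\ge0$, and that $m\operatorname{Var}_\nu(g)\le\int|\nabla g|^2d\nu$ for all $g$, with $m>0$. Then (4) holds for every $\lambda\in(0,\gamma/2]$ such that

$$\frac{\lambda(\gamma-\lambda)}m+\frac{2\lambda(1+k/m)}{2\gamma-\lambda}\le1.\tag{5}$$

In particular, if $U$ is convex and $\gamma^2\le4m/3$, then

$$\|P_t-\mu\|\le(1+\gamma t)e^{-\gamma t/2}.$$

The exponent $\gamma/2$ is optimal, since it is the exact rate for the Gaussian in this range. At $\gamma^2=4m/3$ it equals $\sqrt{m/3}\approx0.577\sqrt m$. The optimized rate in [FLL] is about $0.085\sqrt m$.

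Finally, (1) cannot be replaced by the Poincaré inequality for $\nu$.

**Theorem 6.** If $\|P_t-\mu\|\le1/2$, then every bounded $g\in C^1(\Omega)$ satisfies Cheeger's inequality

$$\int|g-\nu(g)|\,d\nu\le2t\int|\nabla g|\,d\nu.\tag{6}$$

There is a smooth $U$ on $\mathbb R$ for which $\nu$ satisfies the Poincaré and logarithmic Sobolev inequalities, yet (a)–(e) fail for every $\gamma$. For this $U$, the overdamped generator has compact resolvent and $L$ does not.

Thus the equivalence of these two compactness properties, conjectured in [HN, Conjecture 1.2], fails for general smooth potentials. The example says nothing about polynomial potentials.

## 3. Hilbert space lemmas

Let $R$ be a self-adjoint involution on a real Hilbert space. Call the generator $A$ of a strongly continuous semigroup $S_t$ *damped* if $A^*=RAR$ and

$$\mathcal E_A(f):=-\langle f,Af\rangle\ge\gamma\|f_-\|^2=\frac\gamma2\big(\|f\|^2-\langle Rf,f\rangle\big)\qquad(f\in D(A)).\tag{7}$$

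Then $S_t$ is a contraction, $RA$ is symmetric, and $S_t^*R=RS_t$. Define $\lambda_*(A)$ as above, with $\|S_t\|$ in place of $\|P_t-\mu\|$.

If $B\ge0$ is bounded, self-adjoint and commutes with $R$, then $A-B$ is also damped. Throughout this section, $A$ is damped.

**Lemma 7.** Let $0<\lambda\le\gamma/2$. Suppose that $\sup_te^{\lambda t}\langle Rf,S_tf\rangle<\infty$ for each $f$ in a dense set. Then

$$\|S_t\|\le\min\Big\{\frac\gamma{\gamma-2\lambda},1+\gamma t\Big\}e^{-\lambda t}.$$

In particular, this bound holds whenever $0<\lambda\le\lambda_*(A)$.

*Proof.* The endpoint cases $\lambda=\gamma/2$ and $\lambda=\lambda_*(A)$ follow by letting $\lambda$ increase. So assume $\delta=\gamma-2\lambda>0$.

We have $\langle RS_tf,S_tf\rangle=\langle Rf,S_{2t}f\rangle$. For $f\in D(A)$, (7) therefore gives

$$\frac d{dt}\|S_tf\|^2\le-\gamma\|S_tf\|^2+\gamma\langle Rf,S_{2t}f\rangle.$$

Put $g(t)=e^{\lambda t}\|S_tf\|$ and $c(t)=e^{\lambda t}\langle Rf,S_tf\rangle$. Integrating and using the density of $D(A)$, we obtain for every unit vector $f$

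$$g(t)^2\le e^{-\delta t}+\gamma\int_0^te^{-\delta(t-s)}c(2s)\,ds.\tag{8}$$

Let $f$ be a normalized element of the given dense set. Then $c$ is bounded above, so $G=\sup g$ is finite by (8). Also $G\ge1$ and $c\le g\le G$. Using (8) again,

$$g(t)^2\le e^{-\delta t}+\frac\gamma\delta G(1-e^{-\delta t})\le\frac\gamma\delta G.$$

Hence $G\le\gamma/\delta$.

Similarly, let $J=\sup_tg(t)/(1+\gamma t)\in[1,\infty)$. By (8),

$$g(t)^2\le1+\gamma J\int_0^t(1+2\gamma s)\,ds\le J(1+\gamma t)^2.$$

Hence $J\le1$. Both bounds are independent of $f$, so they extend by density. ∎

The next lemma says that the slow spectrum is real. The use of velocity reversal for this purpose appears in [HHS], and a resolvent estimate based on the same two ingredients as (9) is proved in [S]. I claim no novelty for that estimate.

**Lemma 8.** If $\lambda=\lambda_*(A)<\gamma/2$, there are unit vectors $f_n\in D(A)$ with $(A+\lambda)f_n\to0$.

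*Proof.* Complexify. Let $z=x+iy$ with $x>-\gamma/2$ and $y\ne0$, and let $g=(z-A)f$. Since $RA$ is symmetric, the imaginary part of $\langle Rg,f\rangle$ gives

$$|y|\,|\langle Rf,f\rangle|\le\|f\|\|g\|.$$

By (7), $\operatorname{Re}\langle g,f\rangle\ge(x+\frac\gamma2)\|f\|^2-\frac\gamma2\langle Rf,f\rangle$. Thus

$$\Big(x+\frac\gamma2\Big)\|f\|\le\Big(1+\frac\gamma{2|y|}\Big)\|(z-A)f\|.\tag{9}$$

The adjoint $R(\bar z-A)R$ is injective for the same reason, so $z$ is in the resolvent set. The half-plane $x>-\lambda$ is also in the resolvent set, by the definition of $\lambda$.

Suppose that $-\lambda$ were in the resolvent set. Then, for small $\varepsilon>0$, the resolvent would exist and be bounded on $x\ge-\lambda-\varepsilon$. Indeed, use (9) for $|y|\ge1$, contractivity for $x\ge1$, and compactness on the remaining rectangle. The Gearhart–Prüss theorem [EN, Theorem V.1.11] would then give $\|S_t\|=O(e^{-(\lambda+\varepsilon)t})$, a contradiction.

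So $-\lambda$ is a boundary point of the spectrum, hence an approximate eigenvalue. Taking real or imaginary parts and normalizing gives real $f_n$. ∎

**Lemma 9.** If $0<\lambda\le\lambda_*(A)$ and $g$ is even, then

$$\langle g,(-A)^{-1}g\rangle\le\frac{\gamma}{\lambda(\gamma-\lambda)}\|g\|^2.$$

*Proof.* Let $\|g\|=1$. For real $z>-\lambda$, put $u=(z-A)^{-1}g$ and $\varphi(z)=\langle g,u\rangle$. Since $Rg=g$ and $A^*=RAR$,

$$\varphi'(z)=-\langle Ru,u\rangle=\|u_-\|^2-\|u_+\|^2,\qquad|\varphi(z)|\le\|u_+\|.$$

By (7),

$$\varphi=z\|u\|^2+\mathcal E_A(u)\ge z\|u_+\|^2+(z+\gamma)\|u_-\|^2=(2z+\gamma)\|u_+\|^2+(z+\gamma)\varphi'.$$

As $2z+\gamma>0$, we obtain

$$\varphi-(z+\gamma)\varphi'\ge(2z+\gamma)\varphi^2.$$

In particular, $\varphi/(z+\gamma)$ is nonincreasing. It is positive for $z>0$, hence for all $z>-\lambda$. Dividing by $\varphi^2$ gives $\big((z+\gamma)/\varphi\big)'\ge2z+\gamma$. Integration over $(-\lambda,0)$ yields $\gamma/\varphi(0)\ge\lambda(\gamma-\lambda)$. ∎

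The restriction "$Af$ even" in the next two lemmas amounts to taking a Schur complement onto the even subspace. Schur complements were used to bound inverses of hypocoercive generators in [BFLS].

**Lemma 10.** Let $B\ge0$ be bounded and self-adjoint, and commute with $R$. Suppose that $0<\lambda\le\lambda_*(A-B)$. If $f\in D(A)$ and $Af$ is even, then

$$\lambda(1-\lambda/\gamma)\|f_+\|^2\le\mathcal E_A(f)+\langle f_+,Bf_+\rangle.$$

*Proof.* Let $u=(B-A)^{-1}f_+$. Then

$$-\langle f,Au\rangle=\|f_+\|^2-\langle f,Bu\rangle.$$

Since $Af=RAf$ and $RA$ is symmetric,

$$-\langle u,Af\rangle=-\langle Rf,Au\rangle=\|f_+\|^2-\langle Rf,Bu\rangle.$$

Averaging these identities gives

$$\|f_+\|^2=-\tfrac12\big(\langle f,Au\rangle+\langle u,Af\rangle\big)+\langle f_+,Bu\rangle.$$

Both terms on the right come from nonnegative symmetric forms. By Cauchy–Schwarz,

$$\|f_+\|^4\le\big(\mathcal E_A(f)+\langle f_+,Bf_+\rangle\big)\big(\mathcal E_A(u)+\langle u,Bu\rangle\big).$$

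The last factor equals $\langle f_+,u\rangle$. Bound it by Lemma 9, applied to $A-B$. ∎

**Lemma 11.** Let $\tau<\infty$. Suppose that $\|f_+\|^2\le\tau\mathcal E_A(f)$ whenever $f\in D(A)$ and $Af$ is even. Then $\lambda_*(A)\ge\min\{1/\tau,\gamma/2\}$.

*Proof.* We first show that every $f\in D(A)$ satisfies

$$\|f_+\|^2\le\tau\big(-\langle Rf,Af\rangle+\gamma^{-1}\|(Af)_-\|^2\big).\tag{10}$$

Put $r=(Af)_-$ and let $M>0$. By (7), the operator $A-M(I+R)/2$ generates a semigroup of norm at most $e^{-\min(M,\gamma)t}$. So there is $h\in D(A)$ with $Mh_+-Ah=r$. Pairing with $h$ gives

$$M\|h_+\|^2+\gamma\|h_-\|^2\le\langle h_-,r\rangle.$$

Hence $\langle h_-,r\rangle\le\|r\|^2/\gamma$, and $h_+\to0$ as $M\to\infty$.

The vector $A(f+h)=(Af)_++Mh_+$ is even. Therefore

$$\begin{aligned}\mathcal E_A(f+h)&=-\langle R(f+h),A(f+h)\rangle\\&=-\langle Rf,Af\rangle-2\langle Rh,Af\rangle-\langle Rh,Ah\rangle\\&=-\langle Rf,Af\rangle-2\langle h_+,Af\rangle+\langle h_-,r\rangle-M\|h_+\|^2.\end{aligned}$$

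Apply the hypothesis to $f+h$, drop the last term, and let $M\to\infty$. This proves (10).

Now suppose that $\lambda=\lambda_*(A)<\gamma/2$, and take $f=f_n$ from Lemma 8. By (7), $\|f_-\|^2\le\lambda/\gamma+o(1)$, so $\|f_+\|^2\ge1/2$ for large $n$. By (10),

$$\|f_+\|^2\le\tau\big(\lambda\|f_+\|^2-\lambda(1-\lambda/\gamma)\|f_-\|^2\big)+o(1).$$

Hence $\tau\lambda\ge1$. ∎

## 4. Proofs of Theorems 1 and 2

Under (S) and (D), $L$ is damped both on $L^2(\mu)$ and on the subspace $L_0^2(\mu)$ of centered functions. Adding a constant to $f$ changes neither $\mathcal E(f)$ nor membership in $\mathcal D$. Also, $f$ and $f_+$ have the same mean.

**Proof of Theorem 2.** Consider the bounded centered functions that vanish outside $\{M\circ\theta\le n\}$ for some $n$. They are dense in $L^2_0(\mu)$, and each satisfies

$$|\langle Rf,P_tf\rangle|\le2n\|f\|_\infty^2e^{-\lambda t}.$$

Lemma 7 on $L_0^2(\mu)$ gives (a). Part (b) follows from Lemma 11 and from Lemma 10 with $B=0$, both on $L_0^2(\mu)$. ∎

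**Proof of Theorem 1.** The operator $L-b\mathbf 1_C$ is damped on $L^2(\mu)$. It generates the Feynman–Kac semigroup

$$Q_tf(z)=\mathbb E_z\Big[e^{-b\int_0^t\mathbf 1_C(Z_s)ds}f(Z_t)\Big].$$

By (2), the process $e^{\alpha t-b\int_0^t\mathbf 1_C(Z_s)ds}V(Z_t)$ is a nonnegative local supermartingale. Hence $Q_tV\le e^{-\alpha t}V$.

Let $|f|\le n$, with $f=0$ outside $\{V\ge1/n,\ V\circ\theta\le n\}$. Then $|f|\le n^2V$, so

$$|\langle Rf,Q_tf\rangle|\le n^2e^{-\alpha t}\int|f|\,(V\circ\theta)\,d\mu\le n^4e^{-\alpha t}.$$

As $n$ varies, these functions are dense in $L^2(\mu)$. Lemma 7 gives $\lambda_*(L-b\mathbf 1_C)\ge\alpha$.

For $f\in\mathcal D$ and $c\in\mathbb R$, apply Lemma 10 to $f-c$ with $B=b\mathbf 1_C$:

$$\alpha(1-\alpha/\gamma)\operatorname{Var}_\mu(f_+)\le\mathcal E(f)+b\int_C(f_+-c)^2d\mu.$$

Minimizing over $c$ and using (3) gives $\tau\le1/\lambda$. Since $\lambda\le\gamma/4$, Theorem 2(b) gives $\lambda_*\ge\lambda$, and (4) finishes the proof. ∎

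## 5. Proofs for Langevin dynamics

### 5.1 Preliminaries

On smooth functions, $L=T-\gamma N$, where

$$T=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad N=-\Delta_v+v\cdot\nabla_v.$$

Put $H=U-\inf U+|v|^2/2$. The function $H+|x|^2$ has compact sublevel sets in $\Omega\times\mathbb R^d$, and

$$L(H+|x|^2)\le\gamma d+2(H+|x|^2).$$

So the process does not explode. It is then classical that $\mu$ is invariant.

Let $\Pi_j$ be the orthogonal projection onto Hermite degree $j$ in $v$, so that $N=\sum_jj\Pi_j$. For a vector field $\xi$ on $\Omega$, put $\nabla^*\xi=-\operatorname{div}\xi+\nabla U\cdot\xi$. Matrix norms are Hilbert–Schmidt norms.

**Lemma 12.** Conditions (S) and (D) hold. For $f\in D(L)$ and $\xi\in C_c^\infty(\Omega;\mathbb R^d)$,

$$\mathcal E(f)=\gamma\sum_jj\|\Pi_jf\|^2,\tag{11}$$

$$|\langle\Pi_0f,\nabla^*\xi\rangle|\le\|\Pi_1(L+\gamma)f\|\,\|\xi\|+\sqrt2\,\|\Pi_2f\|\,\|\nabla\xi\|.\tag{12}$$

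*Proof.* We first recall why $C_c^\infty(\Omega\times\mathbb R^d)$ is a core (compare [HN]). Suppose that $u\in L^2(\mu)$ is orthogonal to $(1-L)C_c^\infty$. By Hörmander's theorem, $u$ is smooth, and $u=(-T-\gamma N)u$.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\eta_n=\chi(H/n)\chi(|x|/n)$. We have $TH=0$, and $|v|\le2\sqrt n$ on the support of $\eta_n$. So $T\eta_n$ and $\nabla_v\eta_n$ are uniformly $O(n^{-1/2})$. Testing the equation with $\eta_n^2u$ gives

$$\|\eta_nu\|^2+\gamma\|\nabla_v(\eta_nu)\|^2=\int u^2\big(\eta_nT\eta_n+\gamma|\nabla_v\eta_n|^2\big)d\mu\longrightarrow0.$$

Thus $u=0$, which proves the core property.

Integration by parts on the core shows $RLR\subset L^*$. Both operators are generators, so they are equal. This is (S). The identity $\mathcal E(f)=\gamma\|\nabla_vf\|^2$ also extends from the core. It gives (11), and (11) implies (D).

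Finally,

$$-T(\xi\cdot v)=\nabla^*\xi-w,\qquad w=\sum_{i,j}(v_iv_j-\delta_{ij})\partial_i\xi_j.$$

On the core, and hence on $D(L)$, it follows that

$$\langle f,\nabla^*\xi\rangle=\langle(L+\gamma)f,\xi\cdot v\rangle+\langle f,w\rangle.$$

Here $\xi\cdot v$ has Hermite degree $1$ and norm $\|\xi\|$, while $w$ has degree $2$ and norm at most $\sqrt2\|\nabla\xi\|$. This gives (12). ∎

The usual local Poincaré inequality fails for Langevin dynamics, but its restriction (3) always holds. The proof uses the divergence equation, as in [AAMN, DHHM].

We need Bogovskii's theorem [G, Theorem III.3.1]. For a bounded connected Lipschitz open set $K$, there is a constant $\beta_K$ with the following property. Every $h\in C_c^\infty(K)$ with $\int h\,dx=0$ equals $\operatorname{div}\zeta$ for some $\zeta\in C_c^\infty(K;\mathbb R^d)$ with $\|\zeta\|_{H^1(dx)}\le\beta_K\|h\|_{L^2(dx)}$.

**Lemma 13.** Let $K$ be such a set, with $\overline K\subset\Omega$. Put

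$$c_0=\beta_Ke^{\frac12\operatorname{osc}_KU},\qquad c_1=c_0\big(1+\sup_K|\nabla U|\big).$$

Then (3) holds for $C=K\times\mathbb R^d$, with

$$\kappa=\gamma c_0^2+\frac{c_1^2+1/2}{\gamma}.$$

*Proof.* Let $g\in C_c^\infty(K)$ with $\nu(g)=0$. Solve $\operatorname{div}\zeta=-ge^{-U}$ and put $\xi=e^U\zeta$. Then $\nabla^*\xi=g$, and in $L^2(\nu)$ we have $\|\xi\|\le c_0\|g\|$ and $\|\nabla\xi\|\le c_1\|g\|$.

Let $f\in\mathcal D$, so that $\Pi_1Lf=0$. Let $c$ be the $\nu$-average of $\Pi_0f$ over $K$. Taking the supremum over $g$ in (12), and then using (11), gives

$$\int_K(\Pi_0f-c)^2d\nu\le\big(\gamma c_0\|\Pi_1f\|+\sqrt2c_1\|\Pi_2f\|\big)^2\le\Big(\gamma c_0^2+\frac{c_1^2}\gamma\Big)\mathcal E(f).$$

By (11) we also have $\|f_+-\Pi_0f\|^2\le\mathcal E(f)/(2\gamma)$. The functions $\Pi_0f-c$ and $f_+-\Pi_0f$ are orthogonal on $C$, so the two bounds add. ∎

### 5.2 Proof of Theorem 3

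The implication (b)⇒(a) is immediate. Every compact subset of $\Omega$ lies in a set $K$ as in Lemma 13, so Theorem 1 gives (a)⇒(e). Theorem 2 gives (e)⇔(d) and (c)⇒(d).

The implication (b)⇒(c) is classical. For an irreducible aperiodic process, the drift condition towards a petite set gives (c), with $M$ a multiple of $V$ [DMT, Theorem 5.2]. Here Hörmander's condition gives continuous transition densities. Any two states can be joined by a controlled path in any positive time, because $\Omega$ is connected. Irreducibility, aperiodicity and petiteness of compact sets follow as in [MSH, HM].

It remains to prove (d)⇒(b). Fix a nonzero even $q\in C_c^\infty(\Omega\times\mathbb R^d)$ with $q\ge0$. The operator $A=L-q$ is damped on $L^2(\mu)$.

Suppose that $\lambda_*(A)=0$. Lemma 8 gives unit vectors $f_n$ with $Af_n\to0$. Then $\int qf_n^2\,d\mu\le\mathcal E_A(f_n)\to0$, and hence $Lf_n\to0$. By (d), $L$ has a bounded inverse on $L_0^2(\mu)$, so $f_n-\mu(f_n)\to0$. This forces $\int qf_n^2\,d\mu\to\mu(q)>0$, a contradiction.

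We may therefore choose $0<\alpha<\lambda_*(A)$ and define

$$u=\int_0^\infty e^{\alpha t}e^{tA}1\,dt\in L^2(\mu).$$

Then $u\ge0$ and $(L-q+\alpha)u=-1$. By Hörmander's theorem, $u$ is smooth. The function $V=1+\alpha u$ satisfies $LV=-\alpha V+\alpha qu$, and $qu$ is bounded with compact support. ∎

### 5.3 Proof of Corollary 4

We use a Lyapunov function of the type introduced in [Wu]. Fix $r$ with $0<r<\liminf x\cdot\nabla U/|x|$. Put $\ell=8d/r$ and $\Phi(x)=\sqrt{\ell^2+|x|^2}$. Then $|\nabla\Phi|\le1$ and $\nabla^2\Phi\le I/\ell$. There are a ball $K$ and a constant $b_0$, both independent of $\gamma$, with

$$\nabla\Phi\cdot\nabla U\ge r-b_0\mathbf 1_K.$$

Set

$$\varepsilon=\min\Big\{\frac r{8\gamma},\frac\gamma r\Big\},\qquad a=\frac{\varepsilon r}{4\gamma d}\le\frac14,\qquad V=e^{aH+\varepsilon(v\cdot\nabla\Phi+\gamma\Phi)}.$$

Then

$$\begin{aligned}\frac{LV}V&=a\gamma(d-|v|^2)+\varepsilon\big(v\cdot\nabla^2\Phi\,v-\nabla\Phi\cdot\nabla U\big)+\gamma|av+\varepsilon\nabla\Phi|^2\\&\le\big(-a\gamma+2a^2\gamma+\varepsilon/\ell\big)|v|^2+a\gamma d+2\gamma\varepsilon^2-\varepsilon r+\varepsilon b_0\mathbf 1_K\\&\le-\varepsilon r/2+\varepsilon b_0\mathbf 1_K.\end{aligned}$$

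So (2) holds with $\alpha=\varepsilon r/2\le\gamma/2$ and $b=\varepsilon b_0$. By Lemma 13,

$$b\kappa\le b_0\big(rc_0^2/8+(c_1^2+1/2)/r\big),$$

uniformly in $\gamma$. Theorem 1 gives the result. ∎

### 5.4 Proof of Theorem 5

For $u\in C_c^\infty(\mathbb R^d)$, put $g=\nabla^*\nabla u$. The Poincaré inequality and Bochner's formula give

$$\|\nabla u\|^2\le\|g\|^2/m,\qquad\|\nabla^2u\|^2\le\|g\|^2+k\|\nabla u\|^2\le(1+k/m)\|g\|^2.$$

These $g$ are dense in $L_0^2(\nu)$, because $\nabla^*\nabla$ is essentially self-adjoint on $C_c^\infty$ and has a spectral gap. Thus (12) with $\xi=\nabla u$ gives, for centered $f\in D(L)$,

$$\|\Pi_0f\|\le m^{-1/2}\|\Pi_1(L+\gamma)f\|+\sqrt{2(1+k/m)}\,\|\Pi_2f\|.\tag{13}$$

Let $F(\lambda)$ be the left side of (5). It is strictly increasing on $[0,\gamma/2]$. By Theorem 2(a), it suffices to show that $\lambda_*<\gamma/2$ implies $F(\lambda_*)\ge1$.

Take centered $f=f_n$ from Lemma 8. Then $\mathcal E(f)=\lambda_*+o(1)$. By (11), $\|\Pi_0f\|^2\ge1/2$ for large $n$, and

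$$(\gamma-\lambda_*)\|\Pi_1f\|^2+(2\gamma-\lambda_*)\|\Pi_2f\|^2\le\lambda_*\|\Pi_0f\|^2+o(1).$$

Also $\|\Pi_1(L+\gamma)f\|=(\gamma-\lambda_*)\|\Pi_1f\|+o(1)$. Cauchy–Schwarz in (13) now yields

$$\|\Pi_0f\|^2\le\Big(\frac{\gamma-\lambda_*}m+\frac{2(1+k/m)}{2\gamma-\lambda_*}\Big)\lambda_*\|\Pi_0f\|^2+o(1).$$

Hence $F(\lambda_*)\ge1$. For $k=0$ we have $F(\gamma/2)=\gamma^2/(4m)+2/3$, which gives the last assertion. ∎

### 5.5 Proof of Theorem 6

The first part is a conductance argument, as for lifted Markov chains [CLP]. Run the process in equilibrium. For a Borel set $E\subset\Omega$, the assumption $\|P_t-\mu\|\le1/2$ gives

$$\mathbb E|\mathbf 1_E(x_t)-\mathbf 1_E(x_0)|=2\operatorname{Var}_\nu(\mathbf 1_E)-2\operatorname{Cov}\big(\mathbf 1_E(x_0),\mathbf 1_E(x_t)\big)\ge\nu(E)\nu(E^c).$$

Take $E=\{g>s\}$ and integrate over $s$:

$$\frac12\iint|g(x)-g(y)|\,d\nu(x)\,d\nu(y)\le\mathbb E|g(x_t)-g(x_0)|\le t\int|v\cdot\nabla g|\,d\mu\le t\int|\nabla g|\,d\nu.$$

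Jensen's inequality gives (6).

For the example, take $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi(0)=1$. Set

$$U(x)=\frac{x^2}2+W(x)+\text{const},\qquad W(x)=\sum_{n\ge2}n\,\chi\big(e^{n^2}(x-n)\big).$$

For $n\ge3$, $W$ vanishes on $[n+1/n,n+2/n]$. Hence

$$\nu([n,\infty))\ge cn^{-1}e^{-n^2/2},\qquad\text{whereas}\qquad e^{-U(n)}=Ce^{-n-n^2/2}.$$

Applied to smooth approximations of $\mathbf 1_{[n,\infty)}$, (6) would give

$$\nu([n,\infty))\,\nu((-\infty,n))\le te^{-U(n)}.$$

For any $t$, this fails for large $n$. So (a)–(e) fail for every $\gamma$.

On the other hand, $W\ge0$ and $\int(e^W-1)e^{x^2/2}dx<\infty$. Thus, for $x\ge1$,

$$\nu([x,\infty))\le Cx^{-1}e^{-x^2/2},\qquad\int_0^xe^U\le Cx^{-1}e^{x^2/2}.$$

It follows that

$$\nu([x,\infty))\int_0^xe^U=O(x^{-2}),\qquad\nu([x,\infty))\log\frac1{\nu([x,\infty))}\int_0^xe^U=O(1).$$

The same estimates hold on the negative half-line. The second is the Bobkov–Götze criterion [BG] for the logarithmic Sobolev inequality, which implies the Poincaré inequality.

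By the first estimate and Muckenhoupt's Hardy inequality [M], functions supported in $\{|x|\ge\rho\}$ satisfy $\int g^2d\nu\le C\rho^{-2}\int g'^2d\nu$. With a cutoff and Rellich's theorem, this shows that $H^1(\nu)$ embeds compactly in $L^2(\nu)$. So $\nabla^*\nabla$ has compact resolvent.

Finally, $\lambda_*=0$, so Lemma 8 gives centered unit vectors with $Lf_n\to0$. If $L$ had compact resolvent, a subsequence would converge to a centered unit vector $f$ with $Lf=0$. By (11), $f=\Pi_0f$. By (12), $f$ is then constant, a contradiction. ∎

## 6. Sharpness and the role of the hypotheses

**The constants.** Take $d=1$ and $U=mx^2/2+\text{const}$. The generator preserves $\operatorname{span}\{x,v\}$, where its eigenvalues solve $z^2+\gamma z+m=0$. For $\gamma^2\le4m$ their real part is $-\gamma/2$. So the exponent $\gamma/2$ in Theorem 5 cannot be improved.

Now fix $0<\lambda<\gamma/2$ and let $m=\lambda(\gamma-\lambda)$. This Gaussian process converges in total variation at rate $\lambda$. The function $\phi=(\gamma-\lambda)x+v$ satisfies $L\phi=-\lambda\phi$, so $\lambda_*=\lambda$. On $\operatorname{span}\{x,v\}$, the operator $e^{\lambda t}P_t$ converges to the projection $f\mapsto\phi\,\langle R\phi,f\rangle/\langle R\phi,\phi\rangle$. Its norm is

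$$\frac{\|\phi\|^2}{\langle R\phi,\phi\rangle}=\frac\gamma{\gamma-2\lambda}.$$

So this prefactor in (4) is optimal for every $\lambda<\gamma/2$.

The function $f=\gamma x+v$ lies in $\mathcal D$, since $Lf=-mx$. It gives $\tau\ge\gamma/m$. Hence the second inequality of Theorem 2(b) is an equality.

**Neither (S) nor (D) can be dropped.** Consider a process on $\{o\}\cup\{(n,s):n\ge1,\ 0\le s<n\}$. It waits at $o$ for an exponential time of mean $1$, and then jumps to $(n,0)$ with probability $2^{-n}$. The coordinate $s$ increases at unit speed, and the process returns to $o$ when $s$ reaches $n$. The invariant law is proportional to $\delta_o+\sum_n2^{-n}ds$.

For $0<\alpha<\log2$, put $V(o)=1$ and $V(n,s)=e^{\alpha(n-s)}$. Then (2) holds with $C=\{o\}$, and (3) holds with $\kappa=0$. For $n>t$, however, $P_t$ simply translates centered functions supported in $\{n\}\times(t,n)$. So $\|P_t-\mu\|=1$ for all $t$.

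With $\theta=\mathrm{id}$, this process satisfies (D) for every $\gamma$. With $\theta(n,s)=(n,n-s)$ for $s>0$, and all other points fixed, it satisfies (S). So Theorem 1 is false under either hypothesis alone.
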